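\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\End}{End}
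\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}

\title{Anomalous and non-invertible symmetries of connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
C.~Jones realized every anomaly of a finite group on $C(M)\otimes\cK$ for some closed connected manifold $M$, and this was later extended to group theoretical fusion categories. We determine exactly how far the theorem extends. A unitary fusion category acts on a closed connected manifold if and only if it has a unitary tensor functor to a group theoretical category. It acts on a closed simply connected manifold if and only if it has one to a pointed category. For anomalies of finite groups we find the optimal dimensions: $2$ without stabilization, $3$ with $H^1(M,\bZ)=0$, and $4$ with $M$ simply connected. We also characterize the fusion categories that act on some compact connected space, and we exhibit an integral category of dimension $12$ that acts on none.
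\end{abstract}

\section{Introduction.}

A finite symmetry of a C*-algebra of observables need not be a group of automorphisms. The group law may hold only up to inner automorphisms, with an associativity defect $\omega\in Z^3(G,\U(1))$ called the \textit{anomaly}. The symmetries may also fail to be invertible. Unitary fusion categories account for both possibilities.

\begin{defn}
An \textit{action} of a unitary fusion category $\cC$ on a unital C*-algebra $A$ is a unitary tensor functor $F:\cC\to\Bim(A)$. Here $\Bim(A)$ is the category of $A$-$A$ correspondences that are finitely generated projective as right modules. We say that $\cC$ \textit{acts on} a nonempty compact Hausdorff space $X$ if it acts on some unital continuous trace C*-algebra with spectrum $X$.
\end{defn}

Actions are transported by Morita equivalences. In particular, if $\cK$ denotes the compact operators, then $\omega$-anomalous actions of a finite group $G$ on $C(X)\otimes\cK$ correspond to actions of the pointed category $\Hilb(G,\overline{\omega})$ on $C(X)$ (see Section \ref{sec:anom}).

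C.~Jones proved that for every finite group $G$, every $\omega$ and every $n\ge2$, there is an $\omega$-anomalous action on $C(M)\otimes\cK$ for some closed connected $n$-manifold $M$. For $n\ge4$ he obtained $H^1(M,\bZ)=0$ \cite[Theorem 1.3]{Jo}. Chen, Hern\'andez Palomares, Jones and Penneys deduced that every group theoretical category acts on a closed connected $n$-manifold, through a possibly noncommutative continuous trace algebra \cite[Corollary D]{CHJP}. They also showed that only integral categories can act on a connected space \cite[Corollary 5.3]{CHJP}, and they asked which integral categories do.

In this paper we answer that question, both for manifolds and for arbitrary compact connected spaces. We write $\cC(G,\omega,H,\psi)$ for the group theoretical category attached to a subgroup $H\le G$ and a trivialization $\psi$ of $\omega|_H$. It is pointed when $H=1$. Our main result is the following.

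\begin{thm}\label{main}
\begin{enumerate}
\item For every $n\ge2$, the category $\cC(G,\omega,H,\psi)$ acts on the commutative algebra $C(M)$ for some closed connected oriented smooth $n$-manifold $M$. We can take $M$ to be a rational homology sphere if $n=3$, and to satisfy $\pi_1(M)\cong H$ if $n\ge4$.
\item Conversely, let $F$ be an action of a unitary fusion category $\cC$ on a unital continuous trace algebra $A$ whose spectrum is a closed connected topological manifold $M$. Then $F$ is isomorphic to a composite of unitary tensor functors
$$\cC\longrightarrow \cC(G,\omega,H,\psi)\longrightarrow\Bim(A),$$
where $H$ is a quotient of $\pi_1(M)$.
\end{enumerate}
\end{thm}

No smoothness or local linearity of the action is assumed in the second part. The two parts together give a classification.

\begin{cor}\label{maincor}
For $n\ge2$, a unitary fusion category acts on some closed connected $n$-manifold if and only if it has a unitary tensor functor to a group theoretical category. For $n\ge4$, it acts on some closed simply connected $n$-manifold if and only if it has a unitary tensor functor to a pointed category.
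\end{cor}

For anomalies of finite groups we obtain the sharp form of Jones' theorem.

\begin{thm}\label{anomalies}
Let $G$ be a finite group. In each of the following cases there is a single closed connected $n$-manifold $M$ such that, for every $\omega\in Z^3(G,\U(1))$, the stated algebra has an $\omega$-anomalous action of $G$.
\begin{enumerate}
\item $n\ge2$, and the algebra is $C(M)$.
\item $n\ge3$, $H^1(M,\bZ)=0$, and the algebra is $C(M)\otimes\cK$.
\item $n\ge4$, $M$ is simply connected, and the algebra is $C(M)\otimes\cK$.
\end{enumerate}
None of the three bounds on $n$ can be lowered, even if $M$ is allowed to depend on $\omega$.
\end{thm}

By \cite[Theorem 1.2]{Jo}, the factor $\cK$ cannot be removed in the last two cases.

General connected spaces admit more symmetry than manifolds do. Call an indecomposable module category $\cM$ over $\cC$ \textit{uniform} if $a\triangleright m$ has length $d(a)$ for every $a\in\cC$ and every simple $m\in\cM$, where $d$ is the Frobenius--Perron dimension. Define a finite graph $\fG(\cC)$ as follows. Its vertices are the equivalence classes of pairs $(\cM,m)$ with $\cM$ uniform and $m$ simple. Two vertices $(\cM,m)$ and $(\cN,m')$ are joined if some module functor $\cM\to\cN$ sends $m$ to $m'$.

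\begin{thm}\label{spaces}
The following are equivalent for a unitary fusion category $\cC$.
\begin{enumerate}
\item $\cC$ acts on some compact connected Hausdorff space.
\item $\cC$ acts on $C(X)$ for some finite connected graph $X$.
\item For some uniform $\cM$, the vertices $(\cM,m)$ all lie in one component of $\fG(\cC)$.
\end{enumerate}
\end{thm}

The classes of categories appearing in these results are all different.

\begin{thm}\label{examples}
\begin{enumerate}
\item There is an integral unitary fusion category of dimension $12$ that acts on no compact connected Hausdorff space. No smaller dimension is possible.
\item There is a Tambara--Yamagami category of dimension $18$ that acts on a finite connected graph, but on no closed connected manifold.
\item There is a group theoretical category that acts on no closed simply connected manifold.
\end{enumerate}
\end{thm}

The second part of Theorem \ref{main} is an analogue of two known rigidity results. Etingof and Walton showed that semisimple Hopf actions on commutative domains factor through groups \cite{EW}, and Goswami showed the same for smooth actions of compact quantum groups on compact connected manifolds \cite{Go}. Huang's examples \cite{Hu} show that such rigidity fails for general connected spaces. On the topological side we use ideas of \v{C}ernavski\u{\i} \cite{Ce}, V\"ais\"al\"a \cite{Va} and Dress \cite{Dr} on finite-to-one open maps and Newman's theorem, and of Cooper and Long \cite{CL} on rational homology spheres. The categories in the first two parts of Theorem \ref{examples} belong to the families classified by Jordan and Larson \cite{JL}. We do not consider continuous trace algebras that are not Morita equivalent to unital ones.

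The paper is organized as follows. Section \ref{background} collects what we need about module categories and attaches one to each point of the spectrum. Section \ref{building} constructs actions on manifolds and proves Theorem \ref{anomalies}. Section \ref{nogo} proves the converse half of Theorem \ref{main}. Section \ref{general} treats arbitrary connected spaces and gives the examples.

\section{Actions of fusion categories: background and definitions.}\label{background}

Throughout, $\cC$ is a unitary fusion category, $\Irr$ denotes the set of isomorphism classes of simple objects, and $D=\sum_{a\in\Irr\cC}d(a)^2$. Module categories and module functors are unitary. Apart from the categories $\Rep(A)$ below, module categories are finitely semisimple. Manifolds have no boundary unless we say otherwise.

\subsection{Uniform module categories.}

We use the following standard facts \cite{ENO05,EGNO,Re}. Up to unitary equivalence, $\cC$ has finitely many indecomposable module categories. The module functors between two of them form a finitely semisimple C*-category, and they have adjoints. If $\cM$ is an indecomposable module category over a fusion category $\cP$ and $\cD=\End_{\cP}(\cM)$, then the canonical functor $\cP\to\End_{\cD}(\cM)$ is an equivalence \cite[Theorem 7.12.11]{EGNO}.

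The indecomposable module categories over $\cP=\Hilb(G,\omega)$ are the categories $\cM(H,\psi)$, whose simple objects form the $G$-set $G/H$ \cite{Os}. We put $\cC(G,\omega,H,\psi)=\End_{\cP}(\cM(H,\psi))$. The other common convention gives the monoidal opposite, which is of the same form with the same $G$ and $H$.

For indecomposable $\cM$, let $\Aut_{\cC}(\cM)$ be the finite group of isomorphism classes of module autoequivalences. If this group is transitive on $\Irr\cM$, then $\cM$ is uniform. Indeed, the length of $a\triangleright m$ is then independent of $m$. It is therefore a positive character of the fusion ring, and $d$ is the only such character.

Let $R=\sum_{a\in\Irr\cC}d(a)a$, so that $R^2=DR$. If $\cM$ is uniform, then $R/D$ acts on the Grothendieck group of $\cM$ by a symmetric idempotent matrix with positive entries and column sums $1$. The Perron--Frobenius theorem gives, for every simple $m$,
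\begin{equation}\label{regular}
R\triangleright m=\frac{D}{|\Irr\cM|}\sum_{m'\in\Irr\cM}m'.
\end{equation}

We call a functor \textit{length preserving} if it sends simple objects to simple objects.

\begin{lem}\label{functors}
Let $\Phi:\cM\to\cN$ be a module functor between uniform module categories that sends some simple object to a simple object.
\begin{enumerate}
\item $\Phi$ is length preserving, and $\Irr\cM\to\Irr\cN$ is onto with fibers of equal size. In particular, $\Phi$ is an equivalence if the ranks agree.
\item $\Phi$ is simple as a module functor. Hence there are finitely many such $\Phi$ up to isomorphism.
\item If $\theta\in\Aut_{\cC}(\cM)$ fixes a simple object and $\Phi\theta\cong\Phi$, then $\theta\cong\id$.
\item If the fibers have size two, then some $\sigma\in\Aut_{\cC}(\cM)$ with $\Phi\sigma\cong\Phi$ exchanges the two elements of each fiber.
\end{enumerate}
\end{lem}

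\begin{proof}
By \eqref{regular}, the class $R\triangleright\Phi m=\Phi(R\triangleright m)$ does not depend on $m$. Its length is $D$ times that of $\Phi m$, and it is a multiple of the sum of the simple objects of $\cN$. This proves (1). A nonzero module functor on an indecomposable module category kills no nonzero object. So a decomposition of $\Phi$ would decompose $\Phi m$, which proves (2).

Let $\Phi^\vee$ be the adjoint of $\Phi$. Then $\Phi^\vee\Phi(m)$ is the sum, without multiplicities, of the simple objects in the fiber through $m$. Moreover $\Hom(\theta,\Phi^\vee\Phi)\cong\Hom(\Phi\theta,\Phi)$. By (2), an autoequivalence $\theta$ is therefore a summand of $\Phi^\vee\Phi$ exactly when $\Phi\theta\cong\Phi$. In particular, $\id$ is a summand. A different summand fixing $m$ would make $m$ occur twice in $\Phi^\vee\Phi(m)$, which proves (3). For (4), write $\Phi^\vee\Phi=\id\oplus\sigma$. The module functor $\sigma$ permutes the simple objects as stated, so it is an equivalence.
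\end{proof}

\subsection{Orbits.}\label{sec:orbits}

Let $A$ be a unital continuous trace algebra with connected spectrum $X$. Then $A$ is the section algebra of a locally trivial bundle of matrix algebras $M_r(\bC)$ over $X$, and its center is $C(X)$. The category $\Rep(A)$ of finite dimensional representations is semisimple. Its simple objects are the points of $X$, and each has dimension $r$.

Say that a finitely generated projective Hilbert $A$-module $E$ has \textit{rank} $\ell$ if $\dim(E\otimes_AV)=\ell\dim V$ for all $V\in\Rep(A)$. An isometric module map between modules of the same rank is unitary, because the complement of its range has rank zero.

An action $F$ makes $\Rep(A)$ a module category by $a\triangleright V=F(a)\otimes_AV$. Write $F(a)=pA^N$ for a projection $p\in M_N(A)$. The dimension of $a\triangleright x$ is the trace of $p$ at $x$, so it is constant on $X$. The rank of $F(a)$ is thus a positive character of the fusion ring, and so it equals $d(a)$. This is the integrality obstruction of \cite{CHJP}.

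For $x\in X$, let $\cM_x\subseteq\Rep(A)$ be the module category generated by $x$. It is uniform, and we call $O_x=\Irr\cM_x$ the \textit{orbit} of $x$. By Frobenius reciprocity the orbits partition $X$. By \eqref{regular} they have at most $D$ points.

\begin{defn}\label{balanced}
A partition of a Hausdorff space into classes $O_x\ni x$ of bounded finite size is \textit{balanced} if the following holds for each $x$. Given pairwise disjoint open neighborhoods $V_y$ of the points $y\in O_x$, every $x'$ near $x$ has $O_{x'}\subseteq\bigcup_yV_y$, with the same number of points in each $V_y$.
\end{defn}

\begin{lem}\label{orbitsbalanced}
The orbits form a balanced partition of $X$.
\end{lem}

\begin{proof}
A function $f\in C(X)$ acts on the left of $F(a)$ by an element of $pM_N(A)p$, so its trace on $a\triangleright x$ is continuous in $x$. By \eqref{regular}, the average of $f$ over $O_x$ is continuous in $x$. Take $0\le f\le1$ supported in $V_y$ with $f(y)=1$. The ratios $|O_{x'}\cap V_y|/|O_{x'}|$ take finitely many values, so they are at least $1/|O_x|$ for $x'$ near $x$. Their sum over $y$ is at most $1$, so equality holds for every $y$.
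\end{proof}

\subsection{Equivariant morphisms.}\label{sec:equiv}

Fix $r\ge1$ and a uniform $\cM$. Put $B_{\cM}=\bigoplus_{m\in\Irr\cM}M_r(\bC)$, with minimal central projections $e_m$. Identifying $\cM$ with $\Rep(B_{\cM})$ gives an action $F_{\cM}$ on $B_{\cM}$, and $F_{\cM}(a)$ has rank $d(a)$. We recall how module functors are expressed in these terms (see \cite[Section 3]{CHJ} and \cite[Section 2]{EJ}).

Let $(A,F)$ be as in Section \ref{sec:orbits}, or let it be $(B_{\cN},F_{\cN})$ with $\cN$ uniform, in both cases with the same $r$. Write $\xi\cdot\eta\in F(a\otimes b)$ for the image of $\xi\otimes\eta$ under the tensorator. An \textit{equivariant morphism} $j:A\to B_{\cM}$ is a natural family of linear maps $j:F(a)\to F_{\cM}(a)$ which is a unital $*$-homomorphism for $a=1$ and satisfies
$$j(\xi\cdot\eta)=j(\xi)\cdot j(\eta),\qquad \langle j(\xi),j(\eta)\rangle=j(\langle\xi,\eta\rangle).$$
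The induced maps $F(a)\otimes_AB_{\cM}\to F_{\cM}(a)$ are isometries between modules of rank $d(a)$, so they are unitary. Thus restriction along $j$ is a module functor $j^*:\cM\to\Rep(A)$. It is length preserving because $r$-dimensional representations of $A$ are irreducible.

Conversely, a length preserving module functor $\cM\to\Rep(A)$ is tensoring with an $A$-$B_{\cM}$ correspondence that is free of rank one on the right. Choosing a generator shows that the functor is isomorphic to some $j^*$. The module transformations $j^*\to j'^*$ are the elements $b\in B_{\cM}$ with $b\,j(\xi)=j'(\xi)\,b$ for all $\xi$. In particular, $j^*\cong j'^*$ if and only if $j'=\Ad(u)\circ j$ for a unitary $u\in B_{\cM}$, where $\Ad(u)(\xi)=u\xi u^*$.

Let $J_{\cM}$ be the set of equivariant morphisms $A\to B_{\cM}$, with the topology of pointwise convergence. Its elements are contractions into finite dimensional spaces subject to closed conditions, so $J_{\cM}$ is a compact Hausdorff space. For $m\in\Irr\cM$, the point $j^*m\in X$ depends continuously on $j$, since $j(f)e_m=f(j^*m)e_m$ for $f\in C(X)$.

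Let $\bG_{\cM}$ be the group of invertible equivariant morphisms $B_{\cM}\to B_{\cM}$. It is a closed group of isometries of $\bigoplus_{a\in\Irr\cC}F_{\cM}(a)$, hence a compact Lie group. The elements $\Ad(u)$ form a closed connected normal subgroup $\bG_{\cM}^\circ\cong\U(B_{\cM})/\U(1)$. The map $\theta\mapsto(\theta^{-1})^*$ identifies the quotient with the finite group $\Aut_{\cC}(\cM)$, so $\bG^\circ_{\cM}$ is the identity component. The group $\bG_{\cM}$ acts on $J_{\cM}$ by composition and on $\Irr\cM$ by $\theta(e_m)=e_{\theta m}$. These actions satisfy $(\theta j)^*(\theta m)=j^*m$.

\subsection{Anomalous actions.}\label{sec:anom}

Following \cite[Definition 1.1]{Jo}, an $\omega$-anomalous action of $G$ on a C*-algebra $A$ consists of automorphisms $\alpha_g$ and unitary multipliers $m_{g,h}$ with
$$\Ad(m_{g,h})\alpha_g\alpha_h=\alpha_{gh},\qquad \omega(g,h,k)m_{gh,k}m_{g,h}=m_{g,hk}\alpha_g(m_{h,k}).$$
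The bimodules of the $\alpha_g$ then form an action $F$ of $\Hilb(G,\overline\omega)$ \cite[Proposition 5.6]{EGP}.

Conversely, suppose that $F$ is such an action and that each $F(g)$ is isomorphic to $A$ as a right Hilbert module, with generator $v_g$. The equations $v_gx=\alpha_g(x)v_g$ and $v_g\cdot v_h=m_{g,h}^*v_{gh}$ define an $\omega$-anomalous action. For an action on $C(X)$, each $F(g)$ is a line bundle as a right module, and a line bundle becomes trivial after tensoring with $\ell^2$. So we always obtain an anomalous action on $C(X)\otimes\cK$. If the line bundles are trivial, we obtain one on $C(X)$.

\section{Actions on associated bundles.}\label{building}

The following construction supplies all of our actions on manifolds. We show in Section \ref{nogo} that there are no others.

\begin{prop}\label{associated}
Let $\cM$ be uniform, and let $\bG\le\bG_{\cM}$ be an open subgroup that is transitive on $\Irr\cM$. Let $\bH\le\bG$ be the stabilizer of a simple object $m$. Suppose that $P$ is a compact Hausdorff $\bG$-space on which $\bH$ acts freely. Then the spaces of equivariant continuous maps
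$$F_P(a)=C(P,F_{\cM}(a))^{\bG},$$
with pointwise operations, define an action of $\cC$ on $A_P=C(P,B_{\cM})^{\bG}$. The algebra $A_P$ is the section algebra of an $M_r(\bC)$-bundle over $P/\bH$. In particular, $A_P=C(P/\bH)$ when $r=1$.
\end{prop}

\begin{proof}
The map $P\to P/\bH$ is a locally trivial principal bundle by Gleason's theorem on free actions of compact Lie groups \cite{Gl}. The summands of $F_{\cM}(a)=\bigoplus_{m'}F_{\cM}(a)e_{m'}$ are permuted transitively by $\bG$. Hence $\xi\mapsto\xi e_m$ identifies $F_P(a)$ with $C(P,F_{\cM}(a)e_m)^{\bH}$. For $a=1$ this gives the description of $A_P$. In general it shows that $F_P(a)$ is finitely generated projective of rank $d(a)$.

Pointwise multiplication gives isometric bimodule maps $F_P(a)\otimes_{A_P}F_P(b)\to F_P(a\otimes b)$. They are unitary because both sides have rank $d(a)d(b)$. Naturality and associativity hold pointwise.
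\end{proof}

\subsection{A surgery lemma.}

To apply Proposition \ref{associated} we need coverings that lift to principal $\bG$-bundles. We find them on boundaries of handlebodies. The case $n=3$ below refines the theorem of Cooper and Long that every finite group acts freely on a rational homology $3$-sphere \cite{CL}. We include a proof because we need the bounding manifold.

\begin{lem}\label{surgery}
Let $G$ be a finite group and $n\ge2$. There is a compact connected oriented smooth $(n+1)$-manifold with boundary $W$, homotopy equivalent to a complex of dimension at most $2$, and a principal $G$-covering of $W$ whose restriction $Y\to\partial W$ is connected. We can arrange either of the following.
\begin{enumerate}
\item $W$ is homotopy equivalent to a graph.
\item $Y$ is a rational homology sphere if $n=3$, and is simply connected if $n\ge4$.
\end{enumerate}
\end{lem}

\begin{proof}
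For (1), let $W$ be a boundary connected sum of copies of $S^1\times D^n$, one for each generator of $G$. The composite $\pi_1(\partial W)\to\pi_1(W)\to G$ is onto.

For (2) with $n\ge4$, attach $2$-handles to this $W$ along loops representing the relators of a finite presentation. Then $\pi_1(W)=G$. The dual handles have index at least $3$, so $\pi_1(\partial W)=G$ as well.

Now let $n=3$. We show that if $b_1(Y)>0$, then we can attach a $2$-handle so that $b_1(Y)$ decreases. Choose a framed knot in $\partial W$ with a closed lift that is nonzero in $H_1(Y,\bR)$. Remove from $Y$ the $|G|$ lifts of an open tubular neighborhood, and call the result $Y^\circ$. Meridians and longitudes identify $H_1(\partial Y^\circ,\bR)$ with $\bR^G\oplus\bR^G$. The kernel $\Lambda$ of the map to $H_1(Y^\circ,\bR)$ is isotropic for the intersection form.

Attach a $2$-handle along the knot with framing $t\in\bZ$. The covering extends over the handle. Its new boundary $Y_t$ is connected, and is the Dehn filling of $Y^\circ$ that kills $S_t=\{(tv,v):v\in\bR^G\}$. Similarly, $Y=Y_\infty$ is the filling that kills $S_\infty=\bR^G\oplus0$. In all cases
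$$b_1(Y_t)=b_1(Y^\circ)-|G|+\dim(\Lambda\cap S_t).$$
By Poincar\'e duality, some closed oriented surface in $Y$ has nonzero intersection number with the chosen lift. Its part in $Y^\circ$ shows that $\Lambda\cap S_\infty\ne0$. On the other hand, if $(sv,v)$ and $(tw,w)$ lie in $\Lambda$, then $(s-t)\langle v,w\rangle=0$. So $\Lambda\cap S_t\ne0$ for at most $|G|$ integers $t$. Any other $t$ gives $b_1(Y_t)<b_1(Y)$.
\end{proof}

\subsection{Existence (Proof of Theorem \ref{main}, part 1).}\label{sec:existence}

Regard $\cM=\cM(H,\psi)$ as a module category over $\cC=\cC(G,\omega,H,\psi)$. Since $\End_{\cC}(\cM)\simeq\Hilb(G,\omega)$, we have $\Aut_{\cC}(\cM)=G$, acting transitively on $\Irr\cM=G/H$. So $\cM$ is uniform. Take $r=1$ and $\bG=\bG_{\cM}$, and take $W$ as in part (2) of Lemma \ref{surgery}.

The fibration $B\bG\to BG$ has simply connected fiber $B\bG^\circ$. The obstructions to lifting the classifying map $W\to BG$ therefore lie in cohomology of degree at least $3$, and they vanish. We obtain a principal $\bG$-bundle over $W$ whose restriction $P\to\partial W$ satisfies $P/\bG^\circ=Y$.

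By Proposition \ref{associated}, $\cC$ acts on $C(M)$, where $M=P/\bH=Y/H$. This is a connected finite covering of $\partial W$, so it is closed, oriented and smooth. For $n\ge4$ we have $\pi_1(M)\cong H$. For $n=3$ the group $H_1(M,\mathbb Q)$ is a quotient of $H_1(Y,\mathbb Q)=0$. \qed

\subsection{Optimal dimensions for anomalies (Proof of Theorem \ref{anomalies}).}

Apply the construction of Section \ref{sec:existence} to $\Hilb(G,\overline\omega)$ acting on itself. Here $H=1$, so $M=Y$ does not depend on $\omega$. Part (2) of Lemma \ref{surgery} and Section \ref{sec:anom} give cases (2) and (3) of the theorem.

For case (1), take instead $W$ homotopy equivalent to a graph. The line bundles $F_P(g)$ extend over the $G$-covering of $W$, which is also homotopy equivalent to a graph. So they are trivial, and the anomalous action lives on $C(M)$.

Below the stated bounds, the only candidate manifolds are $S^1$, $S^2$, $\bR P^2$ and, by the Poincar\'e conjecture, $S^3$. By Mann and Su \cite{MS}, the elementary abelian $2$-groups acting faithfully on a given closed connected manifold have bounded rank. For large $\ell$, the simple group $G=A_\ell$ therefore acts only trivially on these four manifolds. For an $\omega$-anomalous action over any of them, each $\cM_x$ is then a module category of rank one over $\Hilb(G,\overline\omega)$. This forces $[\omega]=1$.

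However, $H^3(A_\ell,\U(1))\cong H^4(A_\ell,\bZ)$ is nonzero. Indeed, the second Chern class of the permutation representation restricts on the subgroup generated by a $3$-cycle to $2t^2\neq0$, where $t$ generates $H^2(\bZ/3,\bZ)$. \qed

\section{A no-go theorem for manifolds.}\label{nogo}

We first show that the largest orbits are dense, and that they can be locally separated only by points where orbits fold together in pairs. Lemma \ref{functors} then lets us cross these folds.

\subsection{Balanced partitions of manifolds.}

Let $X$ be a connected topological $n$-manifold, not necessarily compact, with a balanced partition. Let $k$ be the largest size of a class, and put $U=\{x:|O_x|=k\}$. A set is \textit{saturated} if it is a union of classes. The following statements are immediate from Definition \ref{balanced}.
\begin{enumerate}
\item[(a)] $|O_x|$ divides $|O_{x'}|$ for $x'$ near $x$. In particular, $U$ is open. The closure of a saturated set is saturated.
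\item[(b)] Let $C$ be a clopen subset of a saturated open set $S$. Then $|O_x\cap C|/|O_x|$ is locally constant on $S$, and the sets $O_x\cap C$ with $x\in C$ form a balanced partition of $C$.
\end{enumerate}

Given $z\in X$ and small disjoint open neighborhoods $V_y$ of the points $y\in O_z$, the set $S=\{x:O_x\subseteq\bigcup V_y\}$ is open and saturated. We call the component $N$ of $S$ containing $z$ a \textit{slice} at $z$. It lies in $V_z$. By (b) it inherits a balanced partition, and
\begin{equation}\label{slice}
|O_x\cap N|=|O_x|/|O_z|\qquad(x\in N).
\end{equation}

The next lemma is a version of Newman's theorem, and results of this kind for finite-to-one open maps go back to \v{C}ernavski\u{\i} \cite{Ce}. We give a direct proof in our setting, using the averaging and inversion ideas of Dress \cite{Dr}. Cohomology in the proof is sheaf cohomology with integer coefficients.

\begin{lem}\label{dense}
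$U$ is dense in $X$.
\end{lem}

\begin{proof}
Suppose not. Then the boundary $Z$ of $\overline U$ is nonempty and disjoint from $U$. Choose $z\in Z$ with $|O_z|$ as large as possible, and replace $X$ by a slice at $z$ that lies in a chart. By \eqref{slice}, we may now assume that $X$ is open in $\bR^n$, that every point of $Z$ is a class by itself, and that $k\ge2$.

Choose a closed round ball $\Delta\subseteq X$ that meets $\overline U$ in a single point $z_0\in Z\cap\partial\Delta$. Change coordinates by inversion in $\partial\Delta$, so that $\overline U\setminus\{z_0\}$ lies in the interior of $\Delta$. For $x\in\overline U$, let $g(x)$ be the barycenter of $O_x$, and put $g_t(x)=(1-t)x+tg(x)$. This is a continuous homotopy that fixes $Z$ pointwise. Since the interior of $\Delta$ is convex, $g_t^{-1}(z_0)=\{z_0\}$ for all $t\in[0,1]$.

Let $h(x)=\max_{x'\in O_x}|x'-z_0|$ on $\overline U$. For small $\epsilon>0$, the set $K=\{h\le\epsilon\}$ is compact and saturated, and $\Omega=\{h<\epsilon\}\setminus Z$ is saturated and open in $\bR^n$. The compact set $\bigcup_tg_t(\{h=\epsilon\})$ misses $z_0$, so we can choose $y\in U\cap\Omega$ outside it. Then $g_t$ is a homotopy of maps of pairs
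$$(K,K\setminus\Omega)\longrightarrow(\bR^n,\bR^n\setminus\{y\}).$$

The group $H^n(K,K\setminus\Omega)=H^n_c(\Omega)$ is free abelian on the components of $\Omega$. Write $u_x$ for the generator belonging to the component of $x$. The inclusion $g_0$ pulls the orientation class back to $u_y$. The map $g_1$ is constant on classes. Hence, if $p:\Omega\to Q$ is the quotient by the partition, then
$$u_y=p^*c\quad\text{for some }c\in H^n_c(Q).$$

The map $p$ is proper with finite fibers, so $H_c^n(\Omega)=H^n_c(Q,p_*\bZ)$. Sending a locally constant function $f$ to $p(x)\mapsto\frac{k}{|O_x|}\sum_{x'\in O_x}f(x')$ defines a map of sheaves $p_*\bZ\to\bZ$. The values are integers by (a), and they are locally constant because the partition is balanced. We obtain a transfer $\tau:H^n_c(\Omega)\to H^n_c(Q)$ with $\tau p^*=k$.

We claim that $\tau$ is onto. On each locally closed set $\{x\in\Omega:|O_x|=\ell\}$, the map $p$ is a covering onto its image. For $\ell<k$ this set has empty interior in $\bR^n$, so it and its image have dimension less than $n$. Hence $H_c^n(p(\Omega\setminus U))=0$, and $H^n_c(Q)$ is a quotient of $H^n_c(p(\Omega\cap U))$. The space $p(\Omega\cap U)$ is an $n$-manifold, so the last group is generated by classes of points. These map to the classes $\pm\tau u_x$ with $x\in\Omega\cap U$, which proves the claim.

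Put $T=p^*\tau$. By the claim, $u_y$ is in the image of $T$. Also $Tu_y=p^*\tau p^*c=ku_y$. Since $p$ is a $k$-sheeted covering near $p(y)$, we have $Tu_y=\sum_{x\in O_y}\pm u_x$. So all of $O_y$ lies in the component of $y$, and by (b) this component is saturated. Therefore $T$ preserves both $\bZ u_y$ and the span of the other generators, and it acts on $\bZ u_y$ by $k\ge2$. Thus $u_y$ is not in the image of $T$, a contradiction.
\end{proof}

\begin{lem}\label{walls}
Let $V\subseteq X$ be connected and open, and suppose that $U\cap V$ is the disjoint union of nonempty open sets $V_1$ and $V_2$. Then there is a point $z\in V$ with $|O_z|=k/2$, and there are sequences $x_i\in V_1$ and $x_i'\in V_2\cap O_{x_i}$ that both converge to $z$.
\end{lem}

\begin{proof}
Take closures in $V$. By Lemma \ref{dense}, $V=\overline{V_1}\cup\overline{V_2}$. So $Z=\overline{V_1}\cap\overline{V_2}$ is nonempty, and it is disjoint from $U$. Its complement in $V$ is the disjoint union of the open sets $W_s=\overline{V_s}\setminus Z$ for $s=1,2$. Choose $z\in Z$ with $|O_z|$ as large as possible, and let $N\subseteq V$ be a slice at $z$. By \eqref{slice}, each point of $Z\cap N$ is a class by itself in $N$.

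Fix $s$, and define a new partition of $N$. The class of $x\in W_s\cap N$ is $O_x\cap N\cap W_s$, and every other point is a class by itself. This partition is balanced. At points of $W_s$ this follows from (b), applied in $N$ with $S=N\setminus Z$. At points of $Z$ it holds because the old classes already shrink to a point there. At the remaining points it is trivial.

The new classes are single points on the nonempty open set $N\cap W_{3-s}$. By Lemma \ref{dense}, they are single points everywhere. Thus $O_x\cap N$ has at most one point in each of $W_1$ and $W_2$.

For $x\in U\cap N$ we have $|O_x\cap N|=k/|O_z|>1$. Hence $|O_z|=k/2$, and $O_x\cap N$ has one point in $V_1$ and one in $V_2$. Let $x_i\in V_1\cap N$ tend to $z$, and let $x_i'$ be the other point of $O_{x_i}\cap N$.
\end{proof}

\subsection{Factorization (Proof of Theorem \ref{main}, part 2).}

Let $F$ be an action of $\cC$ on $A$, whose spectrum $M$ is a closed connected manifold. By Lemma \ref{orbitsbalanced}, the previous subsection applies to the partition of $M$ into orbits. We keep the notation $k$ and $U$.

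Let $\cM$ run through representatives of the finitely many uniform module categories of rank $k$. Let $P_{\cM}\subseteq J_{\cM}$ be the closure of the set of $j$ for which the $k$ points $j^*m$ are distinct. Define a compact Hausdorff space and a continuous map by
$$E=\bigsqcup_{\cM}\,(P_{\cM}\times\Irr\cM)/\bG_{\cM},\qquad q:E\to M,\quad q[j,m]=j^*m.$$

\begin{lem}\label{homeo}
The map $q$ is a homeomorphism.
\end{lem}

\begin{proof}
If $q[j,m]=x$, then $j^*$ is a length preserving functor $\cM\to\cM_x$. By Lemma \ref{functors}(2), $q$ has finite fibers.

Let $x\in U$. An equivalence $\cM\simeq\cM_x$ gives a point of $E$ over $x$. If $[j,m]$ and $[j',m']$ both lie over $x$, then $j^*$ and $j'^*$ are equivalences onto $\cM_x$ by Lemma \ref{functors}(1). They therefore have the same source $\cM$, and $j'=\theta j$ for some $\theta\in\bG_{\cM}$. It follows that $m'=\theta m$. So $q^{-1}(U)\to U$ is a closed continuous bijection, hence a homeomorphism. The set $q^{-1}(U)$ is dense in $E$ by construction, and $q$ is onto by Lemma \ref{dense}.

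Suppose that some fiber $q^{-1}(x)$ has more than one point. Cover it by disjoint open sets $E_1$ and $E_2$ that both meet it. Since $q$ is closed, $x$ has a connected open neighborhood $V$ with $q^{-1}(V)\subseteq E_1\cup E_2$. The sets $V_s=q(E_s)\cap U\cap V$ are open, disjoint and nonempty, and they cover $U\cap V$. Take $z$, $x_i$ and $x_i'$ from Lemma \ref{walls}.

After passing to a subnet, we may write $x_i=j_i^*m$ and $x_i'=j_i^*m'$, where $\cM$ and $m\ne m'$ are fixed and $j_i\to j$ in $P_{\cM}$. Then $[j_i,m]\in E_1$ and $[j_i,m']\in E_2$. The two limits lie over $z\in V$, so $[j,m]\in E_1$ and $[j,m']\in E_2$.

On the other hand, $|O_z|=k/2$. So $j^*:\cM\to\cM_z$ has fibers of size two, and $\{m,m'\}$ is one of them. Lemma \ref{functors}(4) provides $\theta\in\bG_{\cM}$ with $\theta j=j$ and $\theta m=m'$. Thus $[j,m]=[j,m']$, a contradiction.
\end{proof}

\begin{prop}\label{structure}
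There is a uniform module category $\cM$ and a subgroup $G\le\Aut_{\cC}(\cM)$, transitive on $\Irr\cM$, whose point stabilizer $H$ is a quotient of $\pi_1(M)$. Moreover, $(A,F)$ is isomorphic to an action $(A_P,F_P)$ from Proposition \ref{associated}, where $\bG$ is the preimage of $G$ in $\bG_{\cM}$.
\end{prop}

\begin{proof}
By Lemma \ref{homeo}, $E$ is connected. So only one $P_{\cM}$ is nonempty, and $\bG_{\cM}$ is transitive on the corresponding set $\Irr\cM$. If $\bH_{\cM}$ is the stabilizer of $m$, then $M=P_{\cM}/\bH_{\cM}$.

The group $\bH_{\cM}$ acts freely on $P_{\cM}$. Indeed, suppose that $\theta j=j$ and $\theta m=m$. By Lemma \ref{functors}(3), $\theta=\Ad(u)$ for some unitary $u$. Then $u$ is an automorphism of the simple module functor $j^*$. So $u$ is a scalar and $\theta=\id$.

It follows that $P_{\cM}/\bG^\circ_{\cM}\to M$ is a principal covering for the finite group $\bH_{\cM}/\bG^\circ_{\cM}$. Let $Y$ be one of its components and let $P\subseteq P_{\cM}$ be the preimage of $Y$. Let $\bG\le\bG_{\cM}$ be the stabilizer of $P$, and put $\bH=\bG\cap\bH_{\cM}$. Since $\bH_{\cM}$ is transitive on the components, $\bG_{\cM}=\bG\,\bH_{\cM}$. So $G=\bG/\bG^\circ_{\cM}$ is transitive on $\Irr\cM$, with stabilizer $H=\bH/\bG^\circ_{\cM}$. The covering $Y\to M=P/\bH$ is connected with deck group $H$, so $H$ is a quotient of $\pi_1(M)$.

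Finally, consider the evaluation maps
$$F(a)\to F_P(a),\qquad \xi\mapsto(j\mapsto j(\xi)).$$
They are natural, and they preserve products and inner products. For $a=1$ we get a unital $C(M)$-linear $*$-homomorphism between section algebras of $M_r(\bC)$-bundles over $M$, and this must be an isomorphism. For general $a$ we get an isometry between modules of rank $d(a)$, which is unitary.
\end{proof}

We can now finish the proof. The elements of $G$ span a full pointed subcategory $\cP\simeq\Hilb(G,\omega)$ of $\End_{\cC}(\cM)$. As a $\cP$-module category, $\cM$ has simple objects $G/H$, so it is equivalent to some $\cM(H,\psi)$. Put $\cD=\End_{\cP}(\cM)\simeq\cC(G,\omega,H,\psi)$. The action of $\cC$ on $\cM$ commutes with $\cP$, so it factors through a unitary tensor functor $T:\cC\to\cD$. Accordingly $F_{\cM}=F'_{\cM}\circ T$, where $F'_{\cM}$ is the action of $\cD$ on $B_{\cM}$.

We have $\End_{\cD}(\cM)\simeq\cP$. Hence $\Aut_{\cD}(\cM)=G$, and $\cM$ is uniform over $\cD$. Let $\bG'$ be the group of invertible equivariant morphisms of $(B_{\cM},F'_{\cM})$. Restriction along $T$ gives a continuous homomorphism $\bG'\to\bG$. It is an isomorphism on identity components, which are both $\U(B_{\cM})/\U(1)$, and on component groups, which are both $G$. So $\bG'\cong\bG$. Proposition \ref{associated}, applied to $\cD$ and the same space $P$, gives an action $F'_P$ of $\cD$ on $A_P\cong A$. It satisfies $F'_P\circ T=F_P\cong F$. \qed

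\medskip

Corollary \ref{maincor} follows from the two parts of Theorem \ref{main}, since actions can be restricted along unitary tensor functors.

\section{Symmetries of connected spaces.}\label{general}

\subsection{The criterion (Proof of Theorem \ref{spaces}).}

Clearly (2) implies (1). Assume (1), and let $X$ be the space. For a vertex $v=(\cM,m)$ of $\fG(\cC)$, the set $X_v=\{j^*m:j\in J_{\cM}\}$ is compact. Every $x$ lies in $X_{(\cM_x,x)}$. If $x\in X_v$, then $v$ and $(\cM_x,x)$ lie in the same component of $\fG(\cC)$. So the unions of the $X_v$ over the finitely many components are disjoint closed sets covering $X$. Since $X$ is connected, the vertices $(\cM_x,x)$ all lie in one component. Letting $x$ run through one orbit gives (3).

Now assume (3), and fix the component in question. By Lemma \ref{functors}(1), the functor defining an edge is length preserving and is onto on simple objects. So if the component contains all vertices belonging to the source of such a functor, it contains all those belonging to the target, and conversely. The component therefore consists of all pairs $(\cM,m)$, with $\cM$ in some finite set $\mathcal S$ of uniform module categories.

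Take $r=1$. Choose a representative $\Phi=j_\Phi^*:\cM\to\cN$ of each of the finitely many isomorphism classes of length preserving module functors between members of $\mathcal S$, including the autoequivalences. Let $X$ be the graph with vertex set $\bigsqcup_{\cM\in\mathcal S}\Irr\cM$ and with one edge from $m$ to $\Phi m$ for each $\Phi$ and $m$. This graph is connected, by the definition of $\fG(\cC)$.

Let $F(a)$ consist of the families
$$\xi_{\cM}\in F_{\cM}(a)\quad(\cM\in\mathcal S),\qquad \xi_\Phi\in C([0,1],F_{\cM}(a))\quad(\Phi:\cM\to\cN),$$
such that $\xi_\Phi(0)=\xi_{\cM}$ and $\xi_\Phi(1)=j_\Phi(\xi_{\cN})$. Then $F(1)=C(X)$. The map $\xi\mapsto j_\Phi(\xi)e_m$ is a unitary from $F_{\cN}(a)e_{\Phi m}$ to $F_{\cM}(a)e_m$. So $F(a)$, as a right module, is the space of sections of a Hermitian vector bundle of rank $d(a)$ over $X$. Pointwise products preserve the boundary conditions because each $j_\Phi$ is equivariant. As in Proposition \ref{associated}, they define natural, associative and unitary tensorators. This proves (2). \qed

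\subsection{Examples (Proof of Theorem \ref{examples}).}

Let $p\ne q$ be primes, let $E=\bF_q^2$, and give $V=E\oplus\widehat E$ its split quadratic form. We recall some facts from \cite{ENO10,NR}.
\begin{itemize}
\item Indecomposable module categories over $\cC_0=\Hilb(E)$ correspond bijectively to Lagrangian subgroups $\Lambda\le V$. The category $\cM(L,\psi)$ corresponds to a Lagrangian that projects onto $L\le E$, and its rank is $|\Lambda\cap\widehat E|$.
\item The group of invertible $\cC_0$-bimodule categories is $\mathrm O(V)$. It acts on module categories through its action on Lagrangians.
\item Every homomorphism $\bZ/p\to\mathrm O(V)$ comes from a graded extension $\cC=\bigoplus_{g\in\bZ/p}\cC_g$, because the obstruction groups $H^3(\bZ/p,V)$ and $H^4(\bZ/p,\bC^\times)$ vanish.
\end{itemize}
Such a category $\cC$ is weakly group theoretical, so it and all its module categories are unitary in a unique way \cite[Theorem 5.20]{GHR}.

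\begin{lem}\label{extension}
Suppose that $\bZ/p$ acts freely on the Lagrangians. Then indecomposable $\cC$-module categories correspond to orbits of Lagrangians. Each restricts to $\cC_0$ as the sum $\cM=\bigoplus_g\cN_g$ of the $p$ inequivalent categories in the orbit. Every autoequivalence of $\cM$ preserves each $\cN_g$, and $\cM$ is uniform if and only if the $\cN_g$ have equal ranks.
\end{lem}

\begin{proof}
Let $\cN$ be an indecomposable $\cC_0$-summand of $\cM$. By Clifford theory for graded fusion categories \cite{Ga}, $\cM$ is induced from $\bigoplus_{g\in S}\cC_g$, where $S$ is the stabilizer of the equivalence class of $\cN$. Here $S$ is trivial, so $\cM\simeq\cC\boxtimes_{\cC_0}\cN$ and $\cN_g=\cC_g\boxtimes_{\cC_0}\cN$. These summands are pairwise inequivalent, so autoequivalences preserve them.

The category $\cM$ is uniform exactly when its Perron--Frobenius vector $w$ is constant. The restriction $w_g$ of $w$ to $\cN_g$ is constant, since $E$ is transitive on $\Irr\cN_g$. The element $R_g=\sum_{a\in\Irr\cC_g}d(a)a$ sends $w_h$ to $q^2w_{g+h}$, and its transpose is $R_{-g}$. Thus
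$$q^2\|w_{g+h}\|^2=\langle R_gw_h,w_{g+h}\rangle=\langle w_h,R_{-g}w_{g+h}\rangle=q^2\|w_h\|^2.$$
So $w$ is constant if and only if the ranks agree.
\end{proof}

\begin{ex}[No connected space]
Let $q=2$ and $p=3$. Identify $V$ with $M_2(\bF_2)$, with the determinant as quadratic form. The six Lagrangians form two rulings, $\{x:\operatorname{im}x\subseteq\ell\}$ and $\{x:x\ell=0\}$, indexed by the three lines $\ell\subseteq\bF_2^2$. Distinct members of one ruling meet in $0$, and members of different rulings meet in a line. The ruling containing $\widehat E$ therefore gives module categories of ranks $4,1,1$, and the other gives ranks $2,2,2$.

Let $\bZ/3$ act by conjugation by an element of order three in $\mathrm{GL}_2(\bF_2)$. It permutes each ruling cyclically, so Lemma \ref{extension} applies. The first ruling gives the regular module category. Hence $\cC$ has four invertible objects and two simple objects of dimension $2$, so it is integral of dimension $12$.

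The second ruling gives the only uniform module category $\cM$. A length preserving endofunctor of $\cM$ is an autoequivalence, so it preserves the three summands $\cN_g$. Thus simple objects in different summands give vertices in different components of $\fG(\cC)$. By Theorem \ref{spaces}, $\cC$ acts on no compact connected Hausdorff space.

An integer below $12$ is a prime power or a product of two primes. Integral fusion categories of such dimensions are group theoretical \cite{DGNO,EGO}, so they act on connected manifolds. This proves part (1).
\end{ex}

\begin{ex}[A graph but no manifold]
Let $q=3$ and $p=2$. Identify $\widehat E$ with $E$ using the anisotropic form $x_1y_1+x_2y_2$, and let $\bZ/2$ exchange the two summands of $V=E\oplus E$. Put $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The eight Lagrangians are $E\oplus0$ and $0\oplus E$, the four subgroups $L\oplus L^\perp$ with $L$ a line, and the graphs of $\pm J$. Since $L^\perp\ne L$ and $J^{-1}=-J$, the action on Lagrangians is free. The component $\cC_1$ has rank one, so $\cC$ is a Tambara--Yamagami category of dimension $18$.

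By Lemma \ref{extension}, no group of autoequivalences is transitive on the simple objects of an indecomposable module category. By Proposition \ref{structure}, $\cC$ acts on no closed connected manifold.

The graphs of $\pm J$ correspond to the twisted group algebras $\bC_{\psi_\pm}[E]$ for the two nontrivial classes $\psi_\pm$. They give a uniform module category $\cN$ of rank $2$. Its simple objects $n_\pm$ have internal endomorphism algebras $\bC_{\psi_\pm}[E]$. For a line $L$, the $\bC[L]$-modules in $\cC$ form a uniform module category $\cM$ of rank $6$.

Both classes $\psi_\pm$ are trivial on the cyclic group $L$, so $\bC[L]$ is a subalgebra of both twisted group algebras. Extension of scalars gives two module functors $\cM\to\cN$, which send the simple object $\bC[L]$ to $n_+$ and to $n_-$ respectively. Hence $(\cN,n_+)$ and $(\cN,n_-)$ lie in one component of $\fG(\cC)$. By Theorem \ref{spaces}, $\cC$ acts on a finite connected graph. This proves part (2).
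\end{ex}

\begin{ex}[No simply connected manifold]
Let $\cC=\cC(G,1,H,1)$ with $G=A_5$ and $|H|=2$. If $\cC$ acted on a closed simply connected manifold, then by Proposition \ref{structure} some group of autoequivalences would be simply transitive on the simple objects of an indecomposable module category $\cM$.

By \cite{Os}, $\cM$ is the category of $\bC[H]$-$\bC_\mu[L]$ bimodules in $\Hilb(G)$, for some subgroup $L\le G$ and some $2$-cocycle $\mu$. Its autoequivalences come from invertible $\bC_\mu[L]$-bimodules. Each of these has dimension $|L|$, so it is supported on a single coset $gL$ with $g\in N_G(L)$. Every double coset $HgL$ supports a simple object of $\cM$, so transitivity forces $G=HN_G(L)$. Since $A_5$ has no subgroup of index two, $L$ is normal.

If $L=1$, then $\cM$ has rank $30$ and $\Aut_{\cC}(\cM)=A_5$, which has no subgroup of order $30$. If $L=A_5$, then $\cM$ has rank $2$ and $\End_{\cC}(\cM)\simeq\Rep(A_5)$, which has no nontrivial invertible object. Both cases are impossible, which proves part (3).
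\end{ex}

\end{document}
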